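\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\calo}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\title{Global presentations of the multiplicity on excellent schemes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics subject classification. 14E15, 13H15.}}
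\keywords{Multiplicity, Rees algebras, arcs, excellent schemes, mixed characteristic.}

\begin{document}

\begin{abstract}
Let $X$ be a closed subscheme of pure codimension in an excellent regular scheme $W$. We construct a canonical Rees algebra on $W$ which describes the points of highest multiplicity of $X$, and continues to do so after blow ups at regular equimultiple centers. Villamayor obtained such algebras \'etale locally, over a perfect field. The present one is global, commutes with regular morphisms, and exists in every characteristic, including mixed characteristic.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $W$ be an excellent regular scheme, and let $X\subset W$ be a closed subscheme of pure codimension $c\geq 1$. Write $n$ for the highest multiplicity of $X$, and $F_n(X)$ for the closed set where it is attained. Consider sequences
\begin{equation}\label{seq}
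\begin{array}{ccccccc}
W=W_0&\longleftarrow&W_1&\longleftarrow&\cdots&\longleftarrow&W_m\\
\cup&&\cup&&&&\cup\\
X=X_0&\longleftarrow&X_1&\longleftarrow&\cdots&\longleftarrow&X_m
\end{array}
\end{equation}
in which each step is either a smooth morphism, with $X_{i+1}$ the pull-back of $X_i$, or the blow up at a regular center contained in $F_n(X_i)$, with $X_{i+1}$ the strict transform. When $X$ is a hypersurface, all the sets $F_n(X_i)$ can be read from the orders of the transforms of one equation. In general one asks for a {\em presentation}: a Rees algebra $\G$ on $W$ whose transforms satisfy
\begin{equation}\label{pres}
\Sing(\G_i)=F_n(X_i),\qquad 0\leq i\leq m,
\end{equation}
along every sequence (\ref{seq}). The model for this notion is Hironaka's idealistic exponent for the Hilbert-Samuel function \cite{Hir77}.

Villamayor proved that presentations exist \'etale locally, for suitable embeddings, when $X$ is of finite type over a perfect field \cite[Section 7]{V14}. He deduced that singularities in characteristic zero can be resolved with the multiplicity as main invariant. His equations are minimal polynomials for a {\em transversal} morphism, that is, a finite morphism of generic rank $n$ from $X$ to a regular scheme. The method is developed in \cite{V15} for excellent rings which contain a field and admit such a morphism, as they do after completion if the residue field is infinite. Over a perfect field, differential operators single out a largest algebra among those equivalent to a given one (\cite{Hir05}, \cite{BGV}), and Abad has attached to a variety an intrinsic Rees algebra in Zariski topology \cite{Ab}.

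In mixed characteristic transversal morphisms need not exist, even after completion. The ring $\mathbb Z_p[\pi^3,\pi^5]$, with $\pi^7=p$, has multiplicity $3$. The base of a transversal morphism would be a discrete valuation ring with a uniformizer of $\pi$-adic order $3$, and such a ring cannot contain $p$. We prove that presentations exist nevertheless, and that they do so globally.

\begin{theorem}\label{main}
Let $W$ be an excellent regular noetherian scheme, and let $X\subset W$ be a closed subscheme of pure codimension $c\geq1$ and highest multiplicity $n$. There is a Rees algebra $\G_X$ on $W$ with the following properties.
\begin{itemize}
\item[1)] The equalities (\ref{pres}) hold for every sequence (\ref{seq}).
\item[2)] $\G_X$ contains every Rees algebra on $W$ with property 1).
\item[3)] For fixed $n$, the formation of $\G_X$ commutes with regular morphisms of excellent noetherian schemes.
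\end{itemize}
\end{theorem}

The statement in terms of hypersurfaces, which is the form given in the introduction of \cite{V14}, then holds in Zariski topology.

\begin{corollary}\label{hyp}
Every point $\xi\in F_n(X)$ has an open neighborhood in $W$ on which there are hypersurfaces $\mathcal H_1,\dots,\mathcal H_s$, all of the same multiplicity $b$ at $\xi$, with the following property. For any sequence (\ref{seq}) over that neighborhood, $F_n(X_i)$ is the set of points where the strict transforms of all the $\mathcal H_j$ have multiplicity $b$.
\end{corollary}

The embedding is needed only to formulate the problem. It exists locally for every scheme of finite type over a field, an excellent Dedekind domain, or a complete local ring. Our construction is not effective, and gives no bound for $b$. It has three parts.

{\bf 1)} To each arc $\gamma:\Spec V\to W$ we attach a number $r(\gamma)$, which measures how long the multiplicity $n$ persists along $\gamma$. It is modeled on the Nash multiplicity sequence of Lejeune-Jalabert and Hickel (\cite{LJ}, \cite{Hi}), and on the work of Bravo, Encinas and Pascual-Escudero \cite{BEP}. Over a perfect field, these authors compute the persistence from Villamayor's presentation. We go in the opposite direction, and show that any Rees algebra whose order along each arc is $r(\gamma)$ is a presentation.

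{\bf 2)} The function $r$ is the order of a Cartier divisor $D$ on an alteration of $W$. The main point is that a truncated arc on a regular scheme can always be prolonged, provided that we allow the valuation ring to change. Together with Gabber's local uniformization, this expresses $r$ by a first order formula in the language of valued fields.

{\bf 3)} The line bundle $\calo(-D)$ is semiample. Although the equations of \cite{V14} are no longer available, their initial forms still make sense, and they give sections on each fiber of positive characteristic. A theorem of Witaszek \cite{Wit}, which extends one of Cascini and Tanaka \cite{CT}, then provides sections over $W$.

Section 2 collects the preliminaries. Sections 3 and 4 treat part {\bf 1)}, Sections 5 and 6 part {\bf 2)}, and Section 7 part {\bf 3)}. The theorem and its corollary are deduced in Section 8, which ends with their bearing on resolution of singularities.

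\section{Rees algebras, arcs, and reductions.}

\begin{parrafo}
All schemes are noetherian. We keep $W$, $X$ and $c$ as above, but from now on $n\geq1$ is only an upper bound for the multiplicity, so that $F=F_n(X)$ may be empty. The set $F$ is closed, because the multiplicity does not decrease under specialization \cite[40.1]{Nag} and is generically constant on each integral subscheme (see \cite[Remark 6.13]{V14}). A flat local homomorphism with regular closed fiber preserves the multiplicity. So our setting is stable under regular morphisms of excellent schemes.

A {\em Rees algebra} is a graded subalgebra $\G=\bigoplus J_aT^a$ of $\calo_W[T]$, with $J_0=\calo_W$, which is locally finitely generated. Its singular locus $\Sing(\G)$ consists of the points where each $J_a$ has order at least $a$. Its transform by a smooth morphism is the pull-back. Its transform by the blow up at a regular center in $\Sing(\G)$ is obtained by dividing the total transform of $J_a$ by the $a$-th power of the exceptional ideal. If $C$ is an ideal in a local ring $A$ over $W$, we write $\G\preceq C$ when $J_aA\subset C^a$ for all $a$.
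\end{parrafo}

\begin{parrafo}{\em Arcs.}
An {\em arc} on a scheme is a morphism $\gamma$ from the spectrum of a complete discrete valuation ring $V$. Its {\em center} is the image of the closed point. We always require the residue field of $V$ to be infinite, and finitely generated over that of the center. An arc of a local ring is understood to be centered at the closed point. An {\em extension} of $\gamma$ is an arc obtained from a local inclusion $V\subset V'$.

We denote the normalized valuation by $v=v_\gamma$, and use $w$ for auxiliary arcs. The value of a tuple or of an ideal is the least value of its elements, and $v(\G)=\inf_{a\geq1} v(J_a)/a$.
\end{parrafo}

\begin{parrafo}\label{facts}
Let $S$ be an excellent equidimensional local ring. We use four classical results.
\begin{itemize}
\item[(a)] (Rees, \cite[11.3.1]{HS}.) Ideals $K\subset K'$, primary for the maximal ideal, have the same integral closure if and only if they have the same multiplicity.
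\item[(b)] (B\"oger, Ratliff, \cite[Section 5.4]{HS}.) Let $K$ be generated by part of a system of parameters. An element is integral over $K$ if it is so locally at each minimal prime of $K$.
\item[(c)] (Associativity, \cite[24.7]{Nag}.) If two tuples $x,y$ together form a system of parameters, then $e(x,y;S)=\sum e(x;S_\q)\,e(y;S/\q)$, where $\q$ runs over the minimal primes of $(x)$.
\item[(d)] (\cite[Section 6.8]{HS}.) An element $f$ is integral over an ideal $K$ if and only if $w(f)\geq w(K)$ for all arcs of $S$. It suffices to use arcs whose kernel is a minimal prime.
\end{itemize}
\end{parrafo}

\begin{parrafo}\label{adapted}{\em Adapted systems.}
An {\em ambient ring} $(A,\m,\kappa)$ is a local ring of a smooth $W$-scheme, or the completion of one. Let $\bar A$ be its quotient by the ideal of $X$. {\em Integral dependence on an ideal of $A$ is always meant in $\bar A$.}

Suppose that $\bar A$ has multiplicity $n$. A regular system of parameters $(x;\theta)$ of $A$, with $\theta=(\theta_1,\dots,\theta_c)$, is {\em adapted} if $\theta$ is integral over $(x)$. Equivalently, $x$ generates a reduction of $\m\bar A$, or $\theta$ is integral over $(x)+\m^2$. This depends only on the span of $x$ in $\m/\m^2$. If $\kappa$ is infinite, it holds for a general subspace of codimension $c$.

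Suppose also that $\kappa$ is infinite, and that $A/\p$ is regular of codimension at least $c$. A general subspace as above maps onto the cotangent space of $A/\p$. So there is an adapted system $(x,y;\theta)$ in which $\p=(x,\theta)$, and $y$ lifts any prescribed regular system of parameters of $A/\p$.

An arc of $A$ can be lifted to an affine space in such a way that the new center has the same residue field as $V$. We call this {\em enlarging the residue field}. An adapted system remains adapted if the new parameters are placed before the semicolon.
\end{parrafo}

The next lemma is a form of Dade's criterion for equimultiplicity \cite{Dade}.

\begin{lemma}\label{equi}
Let $(x,y;\theta)$ be adapted, and set $\p=(x,\theta)$. Then $\p$ lies over $F$ if and only if $\theta$ is integral over $(x)$.
\end{lemma}
\begin{proof}
Apply \ref{facts}(c) to $n=e(x,y;\bar A)$. If $\p$ lies over $F$, its term is at least $n$. Hence $\p$ is the only minimal prime of $(x)\bar A$, and $e(x;\bar A_\p)=n$. Now use \ref{facts}(a) and (b). Conversely, if $\theta$ is integral over $(x)$, then again $\p$ is the only minimal prime, and $\bar A_\p$ has multiplicity $e(x;\bar A_\p)=n$.
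\end{proof}

\section{The persistence of the multiplicity along an arc.}

We define here the function $r$ and record its elementary properties. Since $V$ need not contain a field, the graph of an arc is replaced by the following notion.

\begin{definition}
A {\em frame} of an arc $\gamma$ on $W$ is a lifting of $\gamma$ to a smooth $W$-scheme, such that the complete local ring $A$ at its center has dimension $>c$ and maps onto $V$. We write $P$ for the kernel of $A\to V$.

If the center of $\gamma$ is not in $F$, set $r(\gamma)=0$. Otherwise choose a frame, and an adapted system $(h,t;\theta)$ with $P=(h,\theta)$ and $t$ a single element. The {\em persistence} of $\gamma$ is
\begin{equation}\label{defr}
r(\gamma)=\inf\Big\{\frac{w(\theta)}{w(t)}\ :\ w \text{ an arc of }\bar A,\ w(\theta)<w(h)\Big\}.
\end{equation}
\end{definition}

For these arcs $w(t)\leq w(\theta)$, since the system is adapted. So $r(\gamma)\in[1,\infty]$. For a rational number $\rho=a/b\geq1$, the inequality $\rho\leq r(\gamma)$ says that
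\begin{equation}\label{crit}
w(\theta)\geq\min\{w(h),\rho\, w(t)\}\quad\text{for all arcs $w$ of }\bar A.
\end{equation}
In other words, the $\theta_j^b$ are integral over the ideal generated by $t^a$ and the $h_i^b$.

\begin{lemma}\label{welldef}
The number $r(\gamma)$ does not depend on the choices. It is unchanged if $\gamma$ is lifted to a smooth $W$-scheme, and an extension of ramification index $e$ multiplies it by $e$.
\end{lemma}
\begin{proof}
Let $d=\dim\bar A$. By \ref{facts}(a), condition (\ref{crit}) is equivalent to
\begin{equation}\label{intr}
e(P^b+\m^a;\bar A)=n\,a\,b^{d-1},
\end{equation}
which does not involve the adapted system.

The fiber product of a frame of $\gamma$ with a frame of an extension $\gamma'$ is a frame of $\gamma'$. So it suffices to compare frames $A\to A'$ related by a smooth morphism. If $e=1$ put $t'=t$. If $e>1$, let $t'$ lift a uniformizer of $V'$, and choose a unit $u$ with $y_1=t-ut'^e\in P'$. In both cases we complete these elements to an adapted system $(h,y,t';\theta)$ with $P'=(h,y,\theta)$. The map $A\to A'/(y)$ is flat, as both rings are regular of the same dimension and the closed fiber is artinian. It sends $t$ to a unit times $t'^e$.

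If (\ref{crit}) holds for $A$ and $\rho$, then it holds for $A'$ and $e\rho$, because $t\in(y,t'^e)$. Conversely, we may reduce the equations of integral dependence modulo $(y)$, and integral dependence descends by faithful flatness.
\end{proof}

\begin{parrafo}\label{standard}{\em Standard frames.}
Let $\gamma$ be an arc of a complete ambient ring $A$, with the same residue field. Sending $t$ to a uniformizer gives a surjection $A[[t]]\to V$. If a function $f$ has value $a>0$ on $\gamma$, we let $[f]\in A[[t]]$ be a lifting of $\gamma(f)$ of the form $ut^a$, with $u$ a unit. We put $[f]=0$ if $\gamma(f)=0$. If $(x;\theta)$ is adapted, then $A[[t]]$ is a frame, with adapted system
$$(h,t;\Theta),\qquad h=x-[x],\quad\Theta=\theta-[\theta].$$
\end{parrafo}

\begin{lemma}\label{basic}
1) Let $(x;\theta)$ be adapted in $A$, and let $\theta$ be integral over an ideal $\fa$ generated by nonconstant monomials in $x$. Then $r(\gamma)\geq v_\gamma(\fa+(\theta))$ for every arc of $A$. In particular $r(\gamma)\geq v_\gamma(\p)$ if $A/\p$ is regular and $\p$ lies over $F$.

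2) If $\gamma$ is not contained in $X$, then $r(\gamma)<\infty$.

3) Every point of $F$ is the center of an arc with $r(\gamma)=1$.
\end{lemma}
\begin{proof}
1) Enlarge the residue field and take a standard frame. For any integer $a\leq v(\fa+(\theta))$ we have $\fa\subset(h,t^a)$ and $[\theta]\subset(t^a)$. So $\Theta$ is integral over $(h,t^a)$. The last assertion follows from Lemma \ref{equi}.

2) The ring $\bar A/(h)$ has dimension one. A nonconstant arc of it has $w(h)=\infty$, and $w(\theta)<\infty$ by the hypothesis.

3) With the residue field enlarged, take the arc defined in $A[[t]]$ by $P=(x,\theta_1-t,\theta_2,\dots,\theta_c)$. Use $w:\bar A[[t]]\to\kappa[[t]]$ in (\ref{defr}).
\end{proof}

\begin{parrafo}\label{perturb}{\em Perturbation of arcs.}
Let $(p_i,t)$ be a regular system of parameters of a frame, with $P=(p_i)$, and let $a\geq 1$. For units $\lambda_i$, the ideal $(p_i-\lambda_it^a)$ defines an arc $\gamma_a$ with the same ideal $P+\m^a$ as $\gamma$. By (\ref{intr}),
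$$\min\{r(\gamma_a),a\}=\min\{r(\gamma),a\}.$$
The same equality holds for the value of any function.

Give weight $a$ to the $p_i$ and weight $1$ to $t$. For $0\neq f\in A$ and general $\lambda_i$, the value of $f$ on $\gamma_a$ is its weighted order, so it is finite. Letting $a$ grow, we obtain the following. If $v_\gamma(\G)\geq r(\gamma)$ for all arcs not contained in some nowhere dense closed set, then this holds for all arcs. The same is true for the equality $v_\gamma(\G)=r(\gamma)$.
\end{parrafo}

\section{Persistence and blow ups.}

The aim of this section is Theorem \ref{thblow}, which reduces our problem to finding an algebra with $v_\gamma(\G)=r(\gamma)$. That equality need not survive a blow up, so we work with two weaker conditions that do.

\begin{parrafo}\label{conds}
The conditions on $\G$ are:
\begin{itemize}
\item[(I)] $v_\gamma(\G)\geq r(\gamma)$ for every arc $\gamma$.
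\item[(II)] If $\rho\geq1$ is an integer and $\G\preceq P+\m^\rho$ in a frame of $\gamma$, then $r(\gamma)\geq\rho$.
\end{itemize}
The hypothesis of (II) does not depend on the frame. Indeed, a frame of $\gamma$ dominating $A$ has the form $A[[y]]$, with kernel $(P,y)$. Both conditions hold if $v_\gamma(\G)=r(\gamma)$ for all arcs, and both are preserved by smooth morphisms.

They imply that $\Sing(\G)=F$. The inclusion $\Sing(\G)\subset F$ is (II) with $\rho=1$. At a point of $F$, (I) and Lemma \ref{basic} give $v(J_a)\geq a\,v(\m)$ for all arcs centered there, so $J_a\subset\m^a$.
\end{parrafo}

\begin{parrafo}\label{setup}
Let $W_1\to W$ be the blow up at a regular center $Y\subset F$, and let $\xi_1\in W_1$ lie over $\xi\in Y$. To study an arc centered at $\xi_1$ we enlarge the residue field, so that $\xi$, $\xi_1$ and the arc have the same residue field $k$. Let $R\to R_1$ be the complete local rings at $\xi$ and $\xi_1$. Choose an adapted system $(x,y;\theta)$ of $R$ with $I(Y)=(x,\theta)$. By Lemma \ref{equi}, $\theta$ is integral over $(x)$.

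After a linear change in $(x,\theta)$ which preserves the ideal $(x)$, the point $\xi_1$ is the origin of a chart. Write $z_0$ for the generator of $I(Y)$ defining this chart, $z_i$ for the other generators, and $z_i'=z_i/z_0$. There are two cases.

A) $z_0=x_0$ is one of the $x$. We then put $\fh=(x_0,x',y)$, so that the maximal ideal of $R_1$ is $\fh+(\theta')$.

B) $z_0=\theta_1$. Then $\xi_1\notin X_1$, because $\theta_1$ is integral over $(x)$.

In case A), let $\Sigma$ be the set of points where $\fh$ vanishes in the chart $\Spec\bar R[x',\theta']$ of the strict transform.
\end{parrafo}

\begin{lemma}\label{sum}
In case A) the set $\Sigma$ is finite and not empty. The multiplicity of $X_1$ at $\xi_1$ is at most $n$. It equals $n$ if and only if $\Sigma=\{\xi_1\}$ and $\theta'$ is integral over $\fh$.
\end{lemma}
\begin{proof}
Take variables $U_i$, one for each $x_i\neq x_0$. The tuples $x_i-x_0U_i$ and $(x_0,U,y)$ form a system of parameters of $\bar R[U]$ at the origin. It generates $(x,y,U)$, so it has multiplicity $n$. No minimal prime of the first tuple contains $x_0$, and therefore this tuple is a regular sequence at those primes. By \ref{facts}(c), $\fh$ has multiplicity $n$ in $\bar R[x']$. The ring $\bar R[x',\theta']$ is finite and birational over $\bar R[x']$, so
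$$\sum_{\zeta\in\Sigma}[k(\zeta):k]\;e(\fh;\bar R[x',\theta']_\zeta)=n.$$
The assertions follow from this and \ref{facts}(a).
\end{proof}

\begin{parrafo}\label{frames}
Let $\gamma_1$ be an arc of $R_1$ with residue field $k$, and let $\gamma$ be its image in $W$. We take the liftings $[\,\cdot\,]$ in $R[[t]]$. The kernels in the frames $R_1[[t]]$ and $R[[t]]$ are then
\begin{align*}
P_1&=\big(z_0-[z_0],\ z_i'-[z_i'],\ y-[y]\big),\\
P&=\big(z_0-[z_0],\ z_0(z_i'-[z_i']),\ y-[y]\big).
\end{align*}
Let $\Theta_1$ and $\Theta$ be the generators which correspond to $\theta$, and let $h_1$ and $h$ be the others. The system $(h,t;\Theta)$ is adapted. Put $e=v(z_0)$, and let $r_1$ denote the persistence for $X_1$.
\end{parrafo}

\begin{lemma}\label{giraud}
Assume that $\G$ satisfies (I) and (II), and that $e<\infty$. If $\G_1\preceq(P_1,t^\rho)$ for an integer $\rho\geq1$, then $r(\gamma)\geq\rho+e$.
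\end{lemma}
\begin{proof}
Let $w$ be the monomial valuation of $R[[t]]$ which gives weight $1$ to $t$ and weight $\rho+e$ to the generators of $P$. Then $w(z_0)=e$, the valuation $w$ is centered at $\xi_1$, and $w(P_1)\geq\rho$. Hence $w(\G)=w(\G_1)+e\geq\rho+e$. This says that $\G\preceq(P,t^{\rho+e})$, and (II) applies.
\end{proof}

\begin{lemma}\label{claim}
Assume (I), (II), and case A). Let $\fa\subset\fh R_1$ be an ideal with $\G_1\preceq\fa+(\theta')$. Then $\xi_1\in F_n(X_1)$, and $\theta'$ is integral over $\fa$.
\end{lemma}
\begin{proof}
Let $w$ be an arc on $\Spec\bar R[x',\theta']$, centered in $\Sigma$, with $e=w(x_0)<\infty$. Put $\sigma=w(\theta')$. By Lemma \ref{sum} and \ref{facts}(d), it suffices to prove that $\sigma>0$ and $\sigma\geq w(\fa)$. Suppose instead that $\sigma=0$ or $0<\sigma<w(\fa)$.

Enlarge the residue field of $R$ to that of $w$, adding the new parameters to $y$. Form $[x_0]$, $[x']$ and $[y]$ for the arc $w$, and define $h$ and $h_1$ with these elements. Let $\gamma_1$ be the arc with kernel $P_1=(h_1,\theta')$, so that $P=(h,\theta)$. As an arc of $\bar R[[t]]$, $w$ has $w(t)=1$ and $w(h)=\infty$. Therefore
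$$r(\gamma)\leq w(\theta)=\sigma+e.$$

On the other hand $\fa\subset(P_1,t^{\sigma+1})$. This is clear if $\sigma=0$. If $\sigma>0$, an element of $\fa\subset(h_1,t)$ is congruent modulo $h_1$ to some $tg$ with $w(g)\geq\sigma$, and the elements of value at least $\sigma$ form the ideal $(h_1,\theta',t^\sigma)$. Now Lemma \ref{giraud} gives $r(\gamma)\geq\sigma+1+e$, a contradiction.
\end{proof}

\begin{theorem}\label{thblow}
Conditions (I) and (II) are preserved by blow ups at regular centers in $F$. In particular, a Rees algebra with $v_\gamma(\G)=r(\gamma)$ for all arcs is a presentation.
\end{theorem}
\begin{proof}
Only arcs centered on the exceptional divisor need attention. We use the notation of \ref{setup} and \ref{frames}.

In case B), condition (I) is trivial, and for (II) we must show that $\xi_1\notin\Sing(\G_1)$. The arc constructed in Lemma \ref{basic}, 3) lifts to $\xi_1$, with $e=1$ and $r(\gamma)=1$. So the assertion follows from Lemma \ref{giraud} with $\rho=1$.

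Consider (I) in case A). We may assume that $\xi_1\in F_n(X_1)$ and, by \ref{perturb}, that $e<\infty$. Then $\Sigma=\{\xi_1\}$, and $(h_1,t;\Theta_1)$ is adapted. Let $w$ be an arc of $\bar R[[t]]$ with $w(\Theta)<w(h)$, scaled so that $w(t)=1$. Lemma \ref{basic} gives $w(\Theta)\geq r(\gamma)\geq e$. Hence $w(x_0)=e$ and $w(x')>0$, so $w$ is centered in $\Sigma$, that is, at $\xi_1$. Moreover
$$w(h_1)\geq w(h)-e>w(\Theta)-e=w(\Theta_1),$$
and therefore $w(\Theta)-e\geq r_1(\gamma_1)$. It follows that $v(\G_1)=v(\G)-e\geq r(\gamma)-e\geq r_1(\gamma_1)$.

For (II) in case A), suppose that $\G_1\preceq(P_1,t^\rho)$. Apply Lemma \ref{claim} on $\A^1_W$, to the ring $R[[t]]$, the adapted system $(x,y,t;\Theta)$, and $\fa=(h_1,t^\rho)$. We find that $\xi_1\in F_n(X_1)$, and that $\Theta_1$ is integral over $(h_1,t^\rho)$. So $r_1(\gamma_1)\geq\rho$.
\end{proof}

\section{Truncated arcs and elimination of quantifiers.}

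In Sections 5, 6 and 7 we assume that $W=\Spec R_0$ is affine and integral. We prove here that $r(\gamma)$ is a piecewise linear function of the values of finitely many elements of $R_0$. Two general theorems are needed.

\begin{theorem}[Gabber, {\cite[VII.1.1 and II.3.2.1]{ILO}}]\label{gabber}
Let $S$ be an integral excellent scheme and $Z\subsetneq S$ a closed subset. There are finitely many dominant morphisms of finite type $B_j\to S$ such that:

1) Each $B_j$ is affine, connected and regular, and the inverse image of $Z$ is the support of a divisor with strict normal crossings.

2) There is a proper, surjective, generically finite morphism $M\to S$, with $M$ integral and normal, such that $M$ is covered by open sets each of which maps over $S$ to some $B_j$.
\end{theorem}

In particular, every arc on $S$ lifts to some $B_j$ after a finite extension.

\begin{parrafo}\label{qe}
The second theorem is the elimination of quantifiers for algebraically closed, nontrivially valued fields, in the language with one sort for the field and one for the value group (Robinson, Weispfenning; see \cite[Theorem 2.1.1]{HHM}). It holds uniformly in the characteristics, since these are fixed by quantifier free sentences.

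For an arc $\gamma$ let $\bar K$ be an algebraic closure of the fraction field of $V$, with the valuation $v$ extended to it. Its value group is $\Q$. A formula with parameters in $R_0$ is interpreted in $\bar K$ by means of $\gamma$.
\end{parrafo}

\begin{lemma}\label{prolong}
Let $S$ be a complete regular local ring, $V$ a discrete valuation ring with uniformizer $t$, and $N\geq2$. Any surjection $S\to V/t^N$ factors through a quotient $V'$ of $S$ which is a discrete valuation ring, and it identifies $V/t^N$ with $V'/\m_{V'}^N$.
\end{lemma}
\begin{proof}
The ring $V/t^N$ has embedding dimension one. So the kernel contains all but one of the elements of some regular system of parameters. Divide by these.
\end{proof}

\begin{lemma}\label{formula}
Let $W'$ be an affine smooth $W$-scheme with functions $x,\theta$, where $\theta$ has $c$ entries. Assume that at each point of $Y=V(x,\theta)$ they form part of a regular system of parameters, that $Y$ lies over $F$, and that $\theta$ is integral over $(x)$. Then there is a formula $\Psi(\sigma)$, with parameters in $\calo(W')$, such that
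$$r(\gamma)=\inf\{\sigma\in\Q:\Psi(\sigma)\text{ holds in }\bar K\}$$
for all arcs on $W'$ centered in $Y$.
\end{lemma}
\begin{proof}
Let $\widetilde W$ be the affine space over $W'$ with coordinates $\alpha_i,\beta_j$, and let $\widetilde X$ be the pull-back of $X$. Put
$$x_i^*=x_i-\alpha_i^2,\qquad\theta_j^*=\theta_j-\beta_j^2.$$
Adjoin to $\widetilde X$ square roots $u_i$ of the $x_i^*$ and $u_j'$ of the $\theta_j^*$, and apply Theorem \ref{gabber} to each irreducible component. We obtain a regular affine scheme $Q$ of finite type over $\widetilde X$, carrying the functions $u$ and $u'$, to which every arc on $\widetilde X$ lifts after a finite extension. Let $g=0$ be equations of $Q$ in $\A^s_{\widetilde W}$, and represent $u$ and $u'$ by polynomials.

The formula $\Psi(\sigma)$ states that $0<\sigma<\infty$, and that there are tuples $\alpha,\beta,a$ in the valuation ring at which
\begin{equation}\label{psi}
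x^*=\theta^*=0,\qquad v(g)\geq\sigma,\qquad 2v(u')=\sigma<2v(u).
\end{equation}

By Lemma \ref{welldef} we may extend $\gamma$ freely. Lift it to $\widetilde W$ so that $x^*=\theta^*=0$. In any frame of this lifting, $x^*\equiv x$ and $\theta^*\equiv\theta$ modulo $\m^2$. Hence $(x^*,y,t;\theta^*)$ is adapted for {\em every} choice of $y$ and $t$ which completes a regular system of parameters with $P=(x^*,y,\theta^*)$.

Suppose that $\Psi(\sigma)$ holds. After a finite extension $\alpha,\beta,a$ lie in $V$, and $\sigma\geq2$ is an integer. Let $A$ be a frame of the resulting arc on $\A^s_{\widetilde W}$. The ring $A/(g)$ is regular and maps onto $V/t^\sigma$. Lemma \ref{prolong} gives an arc $w$ of $A/(g)$, hence of $\bar A$, which agrees with $\gamma$ modulo $t^\sigma$. So $w(t)=1$ and $2w(u')=\sigma<2w(u)$. Since $w$ lies on $Q$, this means
$$w(\theta^*)=\sigma<w(x^*).$$
Also $w(P)\geq\sigma$, and $w$ has the same residue field as $A$. Subtracting from the $y$ suitable multiples of the $\theta_j^*$, we arrange that $w(y)>\sigma$. Then $r(\gamma)\leq\sigma$ by (\ref{defr}).

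For the opposite inequality we may assume that $r(\gamma)\geq2$. Let $A$ be a frame of the lifting of $\gamma$ to $\widetilde W$, and let $w:\bar A\to V_w$ be an arc with $N=w(\theta^*)<w(x^*,y)$. We must prove $\Psi(\sigma)$ for $\sigma=N/w(t)\geq2$. After a finite extension $w$ lifts to $Q$.

Since $w(P)=N$, the truncation $V_w/\m_w^N$ is an algebra over $V=A/P$. It is a quotient of a completed local ring of an affine space over $V$. By Lemma \ref{prolong} it equals $V'/\m_{V'}^N$, for a $V$-algebra $V'$ which is a complete discrete valuation ring. The value of $t$ in $V'$ is $w(t)<N$, so $V'$ defines an extension of $\gamma$. Truncate the point of $Q$ with values in $V_w$, and lift its coordinates $a$ to $V'$. They satisfy (\ref{psi}) for the valuation of $V'$ which extends $v$. By \ref{qe}, $\Psi(\sigma)$ also holds in $\bar K$.
\end{proof}

\begin{proposition}\label{pl}
There are nonzero elements $f_1,\dots,f_m\in R_0$, and a finite set $\mathcal L$ of linear forms on $\Q^m$, with the following property. For every arc not contained in $Z=V(f_1\cdots f_m)$,
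$$r(\gamma)=\ell\big(v(f_1),\dots,v(f_m)\big),$$
where $\ell\in\mathcal L$ depends only on the signs of the forms in $\mathcal L$ at this vector.
\end{proposition}
\begin{proof}
Given $\eta\in F$, choose an adapted system at the generic point of the fiber of $\A^1_W$ over $\eta$. On a small affine neighborhood $W'$ of that point, it satisfies the hypotheses of Lemma \ref{formula}. The image of $Y$ contains a dense open subset of the closure of $\eta$, and every arc centered there lifts to an arc centered in $Y$. By noetherian induction finitely many such $W'$ suffice for all of $F$. Quantifying over the liftings, we get one formula $\Phi(\sigma)$, with parameters in $R_0$, such that $r(\gamma)=\inf\{\sigma:\Phi(\sigma)\}$ for all arcs centered in $F$.

By \ref{qe} there are nonzero $f_i\in R_0$ such that, for arcs on which none of them vanishes, $\Phi(\sigma)$ is a fixed Boolean combination of linear inequalities in $\sigma$ and the $v(f_i)$. Add to the $f_i$ nonzero generators of the ideal of $F$, and a nonzero element of the ideal of $X$. The values of the former decide whether the center is in $F$. The latter makes $r(\gamma)$ finite, by Lemma \ref{basic}. The set defined by $\Phi$ is a finite union of points and intervals, whose end points are given by finitely many linear forms. Which of these is the infimum is decided by the signs of finitely many linear forms.
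\end{proof}

\section{The divisor attached to the multiplicity.}

Proposition \ref{pl} gives a monomial expression for $r$ at each point of a suitable model. We now show that these monomials are the local equations of a single divisor.

\begin{lemma}\label{chart}
Let $A$ be an ambient ring with infinite residue field, and $(h,z;\theta)$ an adapted system. Put $\p=(h,\theta)$, and let $\tau$ be a nonconstant monomial in $z$. The following are equivalent:

i) $\theta$ is integral over $(h,\tau)$.

ii) $r(\gamma)\geq v_\gamma(\tau)$ for every arc of $A/\p$ on which no $z_i$ vanishes.
\end{lemma}
\begin{proof}
Lemma \ref{basic} shows that i) implies ii). If i) fails, there is an arc $w$ of $\bar A$, whose kernel is a minimal prime, with $w(\theta)<w(h,\tau)$. No $z_i$ vanishes on it, as the $z_i$ are parameters of $\bar A$. Enlarge the residue field, with new parameters $y$, and complete. Form $[z]$ and $[y]$ for $w$, and let $\gamma$ be the arc defined in $A[[t]]$ by
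$$P=(h,\ z-[z],\ y-[y],\ \theta).$$
It is an arc of $A/\p$ with $v(z_i)=w(z_i)$. Using $w$ in (\ref{defr}) we get $r(\gamma)\leq w(\theta)<w(\tau)=v(\tau)$.
\end{proof}

\begin{theorem}\label{cartier}
There are a proper, surjective, generically finite morphism $\pi:M\to W$, with $M$ integral and normal, and an effective Cartier divisor $D$ on $M$, such that
$$r(\gamma)=v_\gamma(D)$$
for all arcs on $M$ which do not map into $Z$.

Locally on $M$, the divisor $D$ is the pull-back of a principal divisor $D_B$ on a regular affine $W$-scheme $B$ of finite type. The same equality holds for $D_B$. The inverse image $Z_B$ of $Z$ has strict normal crossings, and $D_B$ is supported on $Z_B$ with even coefficients.
\end{theorem}
We call the schemes $B$ the {\em charts}. The persistence of an arc on $M$ or $B$ means that of its image in $W$.
\begin{proof}
For $\ell=(\ell_i)\in\mathcal L$ write $f^{\ell}=\prod f_i^{\ell_i}$. Take an integral scheme, proper and generically finite over $W$, on which all the $f^{\ell/2}$ are rational functions defining morphisms to $\mathbb P^1$. Apply Theorem \ref{gabber} to this scheme and to the inverse image of $Z$. This gives $M$ and the schemes $B$.

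At a point $b\in B$, each $\ell\in\mathcal L$ has a constant sign on the arcs centered at $b$ and not contained in $Z_B$. For these arcs $r(\gamma)=v(\tau_b)$, where $\tau_b$ is one of the $f^\ell$. Since $r\geq0$, this function is regular at $b$. It is a unit times the square of a monomial in the branches of $Z_B$.

Let $\eta$ be the generic point of a branch through $b$. Let $\rho$ and $\rho'$ be the orders at $\eta$ of $\tau_b$ and $\tau_\eta$. We claim that $\rho=\rho'$. Both vanish unless $b$ lies over $F$, so assume that it does. Multiplying by $\A^1$, we may suppose that $b$ has infinite residue field. Embed $B$ in an affine space over $W$, with codimension at least $c$. Let $A$ be the ambient ring at $b$ and $\p$ the ideal of $B$. Choose an adapted system $(h,z;\theta)$ with $\p=(h,\theta)$, such that the branches of $Z_B$ are defined by some of the $z_i$, and $\eta$ by $z_1$.

If $\rho\geq1$, Lemma \ref{chart} shows that $\theta$ is integral over $(h,z_1^\rho)$. By Lemma \ref{equi}, $\eta$ lies over $F$ and $(h,z_1;\theta)$ is adapted in $A_\eta$. Lemma \ref{chart} for $A_\eta$ gives $\rho'\geq\rho$.

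If $\rho'\geq1$, then $\eta$ lies over $F$. By Lemma \ref{equi}, $(h,z_1;\theta)$ is adapted in $A_\eta$, and $\eta$ is the only minimal prime of $(h,z_1^{\rho'})\bar A$. By Lemma \ref{chart}, $\theta$ is integral over this ideal at $\eta$, and hence at $b$ by \ref{facts}(b). So $v(\tau_b)\geq\rho'v(z_1)$ for arbitrary positive values of the $v(z_i)$. This gives $\rho\geq\rho'$, and proves the claim.

Thus the $\tau_b$ are local equations of a divisor $D_B$. Refining the charts, we make it principal. On the overlaps of the open sets of $M$, the pull-backs of these divisors have the same order along every prime divisor, because that order is given by $r$. As $M$ is normal, they glue.
\end{proof}

\section{Characteristic polynomials and semiampleness.}

Set $L=\calo_M(-D)$. We prove in this section that a power of $L$ is generated by global sections. The following theorem separates the residue characteristics.

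\begin{theorem}[Witaszek, {\cite[Theorem 1.2]{Wit}}]\label{wit}
Let $M$ be proper over an excellent scheme $S$. A line bundle on $M$ is relatively semiample if its restriction to $M\times\Spec\Q$ is relatively semiample, and its restriction to the fiber over each point of positive residue characteristic is semiample.
\end{theorem}

The divisor $D$ does not meet the fibers over $W\setminus F$. At the points of $F$ of characteristic zero we can use the equations of \cite{V14}, together with their derivatives as in \cite{BEP}.

\begin{proposition}\label{char0}
If $\xi\in F$ has residue characteristic zero, then $L^{n!}$ is generated by global sections over $\Spec\calo_{W,\xi}$.
\end{proposition}
\begin{proof}
Write $R=\widehat\calo_{W,\xi}=k[[x,\theta]]$, with $(x;\theta)$ adapted. Then $\bar R$ is finite of rank $n$ over $k[[x]]$. Let $g_j\in k[[x]][\theta_j]$ be the characteristic polynomial of $\theta_j$.

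An arc centered at $\xi$ has a standard frame $\kappa[[x,\theta,t]]$, with $\kappa\supset k$ and with $[x],[\theta]$ in $\kappa[[t]]$. Written in the variables $h,t,\Theta$, the series $g_j$ is the characteristic polynomial of $\Theta_j$ over $\kappa[[h,t]]$. Give weight $1$ to $t$, and weight $\rho\geq1$ to $h$ and $\Theta$. We claim that (\ref{crit}) holds if and only if each $g_j$ has weighted order at least $n\rho$. Sufficiency holds because $g_j$ is nilpotent in $\bar R$. For necessity, apply (\ref{crit}) to the extensions of the monomial valuation of $\kappa[[h,t]]$: all the roots of $g_j$ have value at least $\rho$.

By Taylor's formula, the claim amounts to
$$r(\gamma)=\min_{j,\ |\alpha|<n}\ \frac{v_\gamma(\partial^\alpha g_j)}{n-|\alpha|},$$
with derivatives taken in $x$ and $\theta$. Let $J\subset R$ be generated by the elements $(\partial^\alpha g_j)^{n!/(n-|\alpha|)}$. On the normal scheme $M\times_W\Spec R$, the ideal $J$ and the invertible ideal $L^{n!}$ have the same value on all arcs centered in the closed fiber which do not map into $Z$. So they agree along that fiber, and everywhere by properness. We conclude by faithful flatness.
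\end{proof}

In positive residue characteristic we define only the initial forms of these polynomials.

\begin{parrafo}\label{datum}
A {\em datum} $(A,\p,\tau,\nu)$ consists of:
\begin{itemize}
\item an ambient ring $(A,\m,\kappa)$ over a point of $F$, with $\kappa$ infinite, and an ideal $\p$ with $A/\p$ regular;
\item an element $\tau\in A/\p$ which is a unit times the square of a nonconstant monomial in a regular system of parameters $z$;
\item a linear surjection $\nu:\p/\m\p\to\kappa^c$.
\end{itemize}
We choose minimal generators $(h,\theta)$ of $\p$ such that $\nu(h)=0$ and $\nu(\theta)$ is the standard basis. We lift $z$ and the unit to $A$, and so regard $\tau$ as an element of $A$. {\em We require that $\theta$ be integral over $(h,\tau)$.} In particular $(h,z;\theta)$ is adapted.

The ring $S=\bar A[\p/\tau]\subset\bar A_\tau$ is finite over $\bar A[h/\tau]$. So finitely many primes $\zeta$ contain
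$$\n=\m S+(h/\tau)=(z,h/\tau),$$
and $(z,h/\tau)$ is a system of parameters at each of them. The functions $\theta/\tau$ identify these primes with closed points of $\A^c_\kappa$. For $1\leq j\leq c$ define
$$\chi_j(U)=\prod_\zeta\det\nolimits_\kappa\big(U-\theta_j/\tau\ \big|\ \kappa(\zeta)\big)^{e(\n;S_\zeta)}\in\kappa[U].$$
We say that $\chi=(\chi_j)$ is {\em trivial} if every $\chi_j$ is a power of $U$. This means that there is no $\zeta$ other than the origin.

Neither the requirement nor $\chi$ depends on the choices. Indeed, since $\tau$ is a unit times a square, another lifting $\tau'$ differs from it by an element of $\m\p$, so that $\tau'/\tau\in1+\m S$. Likewise the span of $h$ is determined modulo $\m\p$, and $\theta$ modulo $(h)+\m\p$. Multiplying $\tau$ by a unit divides the roots of $\chi_j$ by the residue of that unit.
\end{parrafo}

\begin{lemma}\label{invar}
Each of the following operations gives a datum with the same $\chi$.

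1) Base change to an ambient ring which is flat over $A$ with regular closed fiber.

2) For $A$ complete, passing to $A[[y]]$ and the ideal $(\p,y)$, with $\nu(y)=0$.

3) For $A$ complete, and an arc of $A/\p$ with residue field $\kappa$ and $v(\tau)<\infty$, passing to the frame $A[[t]]$ and its kernel $P=(\p,z-[z])$. Here $\tau$ is replaced by its image in $V$, and $\nu(z-[z])=0$.
\end{lemma}
\begin{proof}
In 1) the parameters of the closed fiber are added to $z$. By flatness, the cycle $\sum e(\n;S_\zeta)\zeta$ is replaced by its pull-back to the new residue field. In 2), up to completion, $S$ is replaced by the polynomial ring $S[y/\tau]$, and the new variables are added to $\n$.

In 3), let $\tau'$ be obtained from $\tau$ by substituting $[z]$ for $z$ in the monomial. It is a unit times an even power of $t$, and $\tau\equiv\tau'$ modulo $(z-[z])$. So we have a datum. The multiplicities to be compared, at a point $\zeta$, are those of
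$$\Big(\frac h\tau,\ z-[z],\ t\Big)\ \text{ in }\bar A[[t]]\Big[\frac\p\tau\Big],\qquad
\Big(\frac h{\tau'},\ \frac{z-[z]}{\tau'},\ t\Big)\ \text{ in }\bar A[[t]]\Big[\frac P{\tau'}\Big].$$
Apply \ref{facts}(c) to each, with $t$ as the second tuple. The minimal primes of the first tuple do not contain $t$, so they contain neither $\tau$ nor $\tau'$. Hence they correspond to minimal primes $\q$ of $(h,z-[z])$ in $\bar A[[t]]$, with the same local rings. As $\tau\equiv\tau'$ modulo $\q$, both multiplicities equal
$$\sum_\q e\big(h,z-[z];\bar A[[t]]_\q\big)\ e\big(t;(\bar A[[t]]/\q)[\theta/\tau]_\zeta\big).\qedhere$$
\end{proof}

\begin{lemma}\label{special}
Let $\eta$ be a prime of $A$ containing $\p$ and $\tau$. The elements $h,\theta,\tau$ define a datum in $A_\eta$. Its polynomials have coefficients in $A/\eta$, and they reduce modulo $\m$ to those of the given datum.
\end{lemma}
\begin{proof}
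Some $z_i$ dividing $\tau$, say $z_1$, belongs to $\eta$. By Lemma \ref{equi} the prime $(\p,z_1)$ lies over $F$, and hence so does $\eta$. This proves the first assertion.

Let $\Lambda$ be the polynomial ring over $A/(\p,z_1)$ in variables $H$. It is a regular domain. The ring $N=S/z_1S$ is a finite $\Lambda$-module, with $H$ acting as $h/\tau$. The characteristic polynomial $\widetilde\chi_j$ of $\theta_j/\tau$ on the generic fiber of $N$ has coefficients in $\Lambda$, by normality. It suffices to show that, for every $\eta$ including $\m$, its image in the residue field of $\mathfrak e=(\eta,H)$ is the polynomial of the datum in $A_\eta$.

The completion of $N_{\mathfrak e}$ is the product of the rings $\widehat N_\zeta$, where $\zeta$ runs over the points of that datum. The rank of $\widehat N_\zeta$ over $\widehat\Lambda_{\mathfrak e}$ is
$$[\kappa(\zeta):\kappa(\eta)]\,e(\mathfrak e;N_\zeta)=[\kappa(\zeta):\kappa(\eta)]\,e(\n;S_\zeta),$$
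because $z_1$ is one of the parameters generating $\n$ and is not a zero divisor in $S$. The characteristic polynomial on this factor reduces to a power of the minimal polynomial of the residue of $\theta_j/\tau$ at $\zeta$. Comparing degrees, we obtain the factor corresponding to $\zeta$ in \ref{datum}.
\end{proof}

\begin{lemma}\label{detect}
Let $A$ be a frame of $\gamma$, and let $\tau\in V$ have even value $\rho$, with $0<\rho\leq r(\gamma)$. Every adapted system $(h,t;\theta)$ with $P=(h,\theta)$ defines a datum $(A,P,\tau,\nu)$.

1) If $\chi$ is nontrivial for some $\nu$, then $r(\gamma)=\rho$.

2) If $r(\gamma)=\rho$, then $\chi$ is nontrivial for general $\nu$.
\end{lemma}
\begin{proof}
The first assertion is (\ref{crit}). For 1), take an arc $w$ on $\Spec S$ with $w(t)<\infty$, centered at some $\zeta$ other than the origin. It has $w(\theta)=\rho\,w(t)<w(h)$.

For 2), note that $S$ does not depend on $\nu$, and that the dimension of $S/tS$ is the number of entries of $h$. Take $\nu$ general, and suppose that $\chi$ is trivial. An arc $w$ with $w(\theta)<w(h)$ has $w(P)\geq w(\tau)$ and $w(h)>w(\tau)$. So it is centered at some $\zeta$, which must be the origin $o$. Since $\nu$ is general, $h/\tau$ generates a reduction of the maximal ideal of $S_o/tS_o$. That is, for some $a$,
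$$(P/\tau)^{a+1}\subset(h/\tau)(P/\tau)^a+(t)\quad\text{in }S_o.$$
As $w(P/\tau)=w(\theta/\tau)<w(h/\tau)$, it follows that $(a+1)w(\theta/\tau)\geq w(t)$. Thus $r(\gamma)\geq\rho+1/(a+1)$, a contradiction.
\end{proof}

\begin{parrafo}\label{normal}{\em Fixing the direction of projection.}
To compare different charts we must choose $\nu$ coherently. Let $(R_1,\m_1,k_1)$ be a local ring of an affine space over $W$, lying over $F$ and with $k_1$ infinite. Fix an adapted system $(x;\vartheta)$ of $R_1$. In this paragraph all ambient rings $A$ come from smooth $R_1$-schemes and dominate $R_1$, so that $(\m_1/\m_1^2)\otimes\kappa\subset\m/\m^2$. A linear map $\nu:\m/\m^2\to\kappa^c$ is {\em normalized} if $\nu(x)=0$ and $\nu(\vartheta)$ is the standard basis. Its kernel then defines a reduction of $\m\bar A$.

(a) Let $\gamma$ be an arc of $R_1$ with $v(\m_1)\geq2$, whose residue field $\kappa$ is separable over $k_1$. Let $\tau\in V$ have even value equal to $r(\gamma)$. In any frame, $P/\m P$ contains the classes of $x$ and $\vartheta$. So a normalized $\nu$ gives an adapted system, and hence a datum $(A,P,\tau,\nu)$. {\em Its polynomials depend only on $\gamma$ and $\tau$.}

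To see this, use separability to choose an essentially smooth local $R_1$-algebra $R_\kappa$, with maximal ideal $\m_1R_\kappa$ and residue field $\kappa$. The arc lifts to $R_\kappa$, and $A_0=\widehat R_\kappa[[t]]$ is a frame. In this frame $P/\m P=(\m_1/\m_1^2)\otimes\kappa$, so there is only one datum. Now dominate $A$ and $A_0$ by a third frame, extend $\nu$ to it, and apply Lemma \ref{invar}, 2) twice.

(b) Let $B$ be a chart and $\tau$ an equation of $D_B$. Let $B_1$ be an affine space over $B\times_W\Spec R_1$. Embed it in an affine space over $R_1$, in such a way that $c$ of the coordinates vanish on $B_1$. For a point $b\in B_1$ over $\m_1$, let $A$ be the ambient ring and $\p$ the ideal of $B_1$. There are normalized maps $\nu$ which are surjective on $\p/\m\p$. Any such map gives a datum $(A,\p,\tau,\nu)$: take the $z_i$ in the kernel of $\nu$, and apply Theorem \ref{cartier} and Lemma \ref{chart}.

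Suppose that $k(b)$ is separable over $k_1$. Consider any arc on $B_1$ which is centered at $b$, does not map into $Z$, and is as in (a). Such arcs exist; one is given by the equations $z_i=t^2$. By Lemma \ref{invar}, 1) and 3), the polynomials of our datum are those attached in (a) to this arc and $\tau$. In particular they do not depend on $\nu$. We denote them by $\chi(b)$.
\end{parrafo}

\begin{proposition}\label{charp}
If $\xi\in F$ has residue field $k$ of characteristic $p>0$, then $L$ is semiample on the fiber $M_\xi$.
\end{proposition}
\begin{proof}
Base loci commute with field extensions. So, multiplying by $\A^1$, we may assume that $k$ is infinite. Fix a closed point of $M_\xi$. It suffices to find a finite extension $k_1$, and a section of a power of $L$ on $M_1=M_\xi\otimes k_1$, which is nonzero at some point above the given one.

{\em Step 1. A smooth covering of the fiber.} Apply de Jong's theorem \cite[Theorem 4.1]{dJ} to the components of the geometric fiber. For some finite $k_1$ we obtain a smooth $k_1$-scheme, proper and surjective over $M_1$. Cover it by finitely many connected affine open sets, each mapping to an open set of $M$ that maps to a chart. Let $E$ be their disjoint union. Enlarging $k_1$, we may assume:

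(i) Some rational point $b_0\in E$ lies above the given point.

(ii) For each generic point $\beta$ of $E\times_{M_1}E$ there is an arc $\gamma_\beta$ on $M$, not mapping into $Z$, whose closed point maps to $M$ through $\beta$, and whose residue field is separable over $k_1$.

For (ii), first choose the arcs without the last requirement. Their residue fields are finitely generated over $k_1$. Hence, for some finite purely inseparable extension $k_2$ of $k_1$, their composita with $k_2$ are separable over $k_2$. Replace $k_1$ by $k_2$ and extend the arcs. This does not change the underlying space of $E\times_{M_1}E$.

Let $R_1$ be a local ring of an affine space over $W$, lying over $\xi$, with residue field $k_1$. Each component of $E$ is a closed subscheme of some $B_1$ as in \ref{normal}(b).

{\em Step 2. The choice of $(x;\vartheta)$.} Take the arc $z_i=t^2$ centered at $b_0$. Its residue field is $k_1$, and in its frame $\widehat R_1[[t]]$ we have $P/\m P=\m_1/\m_1^2$. By Lemma \ref{detect}, a general choice of $(x;\vartheta)$ makes $\chi(b_0)$ nontrivial. Fix this choice. Fix also $j$ and $i\geq1$ such that the $i$-th coefficient of $\chi_j(b_0)$, counted from the leading term, is not zero. For any $b\in E$ with separable residue field, let $a(b)$ be the same coefficient of $\chi_j(b)$.

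{\em Step 3. The function $a$ is regular on $E$.} Let $b\in E$ be any point, with $A$, $\p$ and $\nu$ as in \ref{normal}(b). Let $\eta\subset A$ be the ideal of $E$. It contains $\p$, $\tau$ and $\m_1$. The module $\eta/\eta^2$ is free over the regular ring $A/\eta$, and $(x,\vartheta)$ is part of a basis. So the restriction of $\nu$ to $\eta/\m\eta$ lifts to a map
$$\widetilde\nu:\eta/\eta^2\to(A/\eta)^c$$
which kills $x$ and sends $\vartheta$ to the standard basis. Choose the generators $(h,\theta)$ of $\p$ so that $\widetilde\nu(h)=0$ and $\widetilde\nu(\theta)$ is the standard basis. The datum that they define in $A_\eta$ comes from a normalized map, and $k(\eta)$ is separable over $k_1$. So its polynomials are $\chi(\eta)$. By Lemma \ref{special}, the rational function $a(\eta)$ is regular at $b$, and its value is $a(b)$ when $k(b)$ is separable.

{\em Step 4. Descent.} We have a section $s=a\tau^i$ of $L^i$ on $E$, which is nonzero at $b_0$. Let $\beta$ be as in (ii), with projections $b,b'\in E$. The residue fields of $b$ and $b'$ are separable over $k_1$, as they embed in that of $\gamma_\beta$. Lift $\gamma_\beta$ to $R_1$, compatibly with the embedding of $k_1$. Then lift it to the two schemes $B_1$, with centers $b$ and $b'$. Adjoin a square root of the uniformizer, so that $v(\m_1)\geq2$.

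By \ref{normal}, $\chi(b)$ and $\chi(b')$ are attached to the same arc of $R_1$, for two equations $\tau$ and $\tau'$ of $D$. Hence $a(b)\tau^i=a(b')\tau'^i$ in the fiber of $L^i$ at $\beta$. So the two pull-backs of $s$ agree on $(E\times_{M_1}E)_{\rm red}$. The morphism $E\to M_1$ is an $h$-covering, and sections of a line bundle on a perfect scheme satisfy descent for the perfections of such coverings \cite[Theorem 4.1]{BS}. Therefore some power $s^{p^e}$ descends to $M_1$.
\end{proof}

Theorem \ref{wit} and Propositions \ref{char0} and \ref{charp} now give:

\begin{theorem}\label{semi}
Some power $L^b$, with $b\geq1$, is generated by its global sections.
\end{theorem}

\section{Global presentations, and the reduction of the multiplicity.}

We return to an arbitrary excellent regular scheme $W$. Let $J_a\subset\calo_W$ be the sheaf whose sections on an open set are the functions $f$ with $v_\gamma(f)\geq a\,r(\gamma)$ for all arcs on that open set. Put $\G_X=\bigoplus J_aT^a$, with $J_0=\calo_W$.

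\begin{theorem}\label{order}
$\G_X$ is a Rees algebra, and $v_\gamma(\G_X)=r(\gamma)$ for every arc on $W$.
\end{theorem}
\begin{proof}
We may assume that $W=\Spec R_0$ is integral. Choose finitely many sections $g$ generating $L^b$. They belong to the domain $R'=\Gamma(M,\calo_M)$, which is finite over $R_0$. The minimal polynomial $U^N+c_1U^{N-1}+\dots+c_N$ of each $g$ has coefficients in the normal ring $R_0$. Let $\G$ be generated by all the elements $c_iT^{ib}$ obtained in this way.

Let $\gamma$ be an arc not contained in $Z$. Each root in $\bar K$ of the specialized polynomial is the value of $g$ on a lifting to $M$ of a finite extension of $\gamma$, because $M\to\Spec R_0[g]$ is proper and surjective. By Theorem \ref{cartier}, all these roots have value at least $b\,r(\gamma)$. Equality holds for some root and some $g$, since the $g$ generate $L^b$. The least value of a root is $\min_i v(c_i)/i$. So $v_\gamma(\G)=r(\gamma)$, and by \ref{perturb} this holds for all arcs.

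By the valuative criterion, $\G_X$ is the integral closure of $\G$ in $\calo_W[T]$. It is finite over $\G$ by excellence, and it has the same values on arcs.
\end{proof}

\begin{parrafo}{\em Proof of Theorem \ref{main}.}
Part 1) follows from Theorems \ref{order} and \ref{thblow}.

2) Let $\mathcal K$ be a presentation, $\gamma$ an arc, and $\rho\leq r(\gamma)$ a positive integer. The perturbations $\gamma_\rho$ of \ref{perturb} have persistence at least $\rho$. So the elements of $J_a$ have weighted order at least $a\rho$; that is, $\G_X\preceq(P,t^\rho)$ in a frame of $\gamma$. Starting from this frame, blow up $\rho$ times the closure of the center of the lifted arc, restricting each time to an open set where this closure is regular. Every center lies in the singular locus of the transform of $\G_X$, and hence in that of the transform of $\mathcal K$. Each blow up lowers the value of $\mathcal K$ on the arc by one. Therefore $v_\gamma(\mathcal K)\geq\rho$. Applying this to ramified extensions of $\gamma$, we get $v_\gamma(\mathcal K)\geq r(\gamma)$. So $\mathcal K\subset\G_X$.

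3) Let $W'\to W$ be a regular morphism of excellent schemes, and let $r'$ be the persistence for the pull-back of $X$. Integral closure commutes with regular base change \cite[Section 19.5]{HS}. So it suffices to prove that $r'(\gamma)=v_\gamma(\G_X)$ for the arcs on $W'$. We may assume that $W$ is affine and integral, that the center of $\gamma$ lies over $F$, and, by \ref{perturb}, that $\gamma$ does not map into $Z$.

After an extension, $\gamma$ lifts to $B\times_WW'$ for some chart $B$. Let its center lie over $b\in B$. Multiplying by $\A^1$, we may assume that $k(b)$ is infinite. If $\tau$ is an equation of $D_B$, then $\G_X\calo_B$ and $\calo_B[\tau T]$ have the same integral closure. So $v_\gamma(\G_X)=v_\gamma(\tau)$.

Let $A$ and $\p$ be as in the proof of Theorem \ref{cartier}. Apply Lemma \ref{detect}, 2) to the arc $z_i=t^2$ at $b$, for which $P/\m P$ is the cotangent space of $A$. Choosing the liftings $z_i$ in the kernel of the general map $\nu$, we obtain from Lemmas \ref{chart} and \ref{invar} a datum $(A,\p,\tau,\nu)$ with $\chi$ nontrivial. Pull it back to $W'$, and enlarge the residue field to that of $\gamma$. The proof of Lemma \ref{invar}, 1) applies to this base change. By part 3) of that lemma, a frame of $\gamma$ carries a datum for $\tau$ with $\chi$ nontrivial. The existence of the datum gives $r'(\gamma)\geq v_\gamma(\tau)$, and Lemma \ref{detect}, 1) gives equality. \qed
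\end{parrafo}

\begin{parrafo}{\em Proof of Corollary \ref{hyp}.}
Choose $b$ such that $\G_X$ is integral over $\calo_W[J_bT^b]$. The latter algebra has the same values on arcs, so it is also a presentation. By Lemma \ref{basic}, 3), the order of $J_b$ at $\xi$ is exactly $b$. Take generators of $J_b$ near $\xi$, and add one of order $b$ to each of those of higher order. This gives generators which all have order $b$ at $\xi$. On a smaller neighborhood, the hypersurfaces $\mathcal H_j$ that they define have multiplicity at most $b$ everywhere. Along a sequence (\ref{seq}) this bound persists, and each hypersurface has multiplicity exactly $b$ along every center. Hence their strict transforms are defined by the weighted transforms of the generators, and the corollary follows. \qed
\end{parrafo}

\begin{parrafo}{\em On resolution of singularities.}
By Theorem \ref{main}, the sequences of blow ups at regular centers in the $n$-fold locus which lower the highest multiplicity of $X$ are exactly those which make $\Sing(\G_X)$ empty. Thus, on any excellent regular scheme, lowering the multiplicity of $X$ is the same problem as lowering the order of one globally defined ideal $J_b$ below its maximum $b$. In particular, for an embedded variety in characteristic zero, the passage from order reduction to resolution by equimultiple centers in \cite[Section 8]{V14} requires no patching of local presentations. We make no claim here on the existence of order reduction in positive or mixed characteristic.
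\end{parrafo}

\end{document}
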